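\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{xcolor}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue!70!black,citecolor=green!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oS}{\overline{S}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\UEOPL}{\textsf{UEOPL}}
\newcommand{\PPA}{\textsf{PPA}}

\title{Hardness of Consensus Halving for Non-Additive Valuations}
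\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hollender et al.~\cite{HMMS25} showed that indivisible goods can always be split into two bundles that $n$ agents with monotone valuations all consider equal up to $O(\sqrt{n\log n})$ goods. They asked whether such a split is hard to find. We show that it is. With $m\ge n$ goods, a uniformly random split is fair up to $O(\sqrt{m\log n})$ goods, and we prove that beating this by more than a constant factor takes $2^{n^{\Omega(1)}}$ value queries, even when an exactly fair split exists. For valuations given by circuits, attaining any bound polynomial in $n$ is \UEOPL-hard under randomized reductions. We also obtain both kinds of hardness for the Agreeable Set and Kneser problems.

Our proof uses random tiers, which resemble the randomly renamed tiers that Manurangsi~\cite{Man26} used to establish the existence of envy-free allocations, and chains exponentially many of them together through a binary search.
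\end{abstract}

\section{Introduction}\label{sec:intro}

In \emph{consensus halving}, a resource must be cut into two parts that every agent values equally~\cite{SS03}. The notion is a basic one in fair division. For example, such a division is envy-free for two groups no matter how the agents are assigned to the groups. With indivisible items, exact equality may be impossible, and one asks how close to it one can get.

For \emph{additive} valuations this question belongs to discrepancy theory, and both its existential and its algorithmic sides are understood. Spencer's theorem~\cite{Spe85} bounds the error by $O(\sqrt n)$ for $n$ agents, however many items there are. The algorithms of Bansal~\cite{Ban10} and of Lovett and Meka~\cite{LM15} attain this bound in polynomial time; see~\cite{MS22} for the consequences in fair division.

Hollender et al.~\cite{HMMS25} and Dupr\'e la Tour and Fujii~\cite{DF25} recently showed that additivity is hardly needed for existence: an error of $O(\sqrt{n\log n})$ is achievable without it. Their proofs use the Borsuk--Ulam theorem and give no efficient algorithm. Hollender et al.\ observed that the divisible version of the problem is \PPA-complete, and left it open whether a hardness result also holds for their indivisible version. This is the question that we address.

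\paragraph{Consensus Halving of Indivisible Goods.}
There are $m$ items, and each agent $i\in[n]$ has a valuation $u_i:2^{[m]}\to\R$. A valuation is \emph{monotone} if adding an item never lowers the value of a bundle. It is \emph{$1$-Lipschitz} if adding an item changes the value by at most $1$. Write $\oS:=[m]\setminus S$. The \emph{discrepancy} of the partition $(S,\oS)$ is
\[
 \max_{i\in[n]}\big|u_i(S)-u_i(\oS)\big|.
\]
The partition is a \emph{consensus halving up to $\Delta$ goods} if, for every agent and each of the two bundles, deleting some set of at most $\Delta$ items from that bundle makes it worth no more to her than the other bundle. Hollender et al.\ proved that $1$-Lipschitz valuations admit discrepancy $O(\sqrt{n\log n})$, and that monotone valuations admit a consensus halving up to $O(\sqrt{n\log n})$ goods.

Our hard instances are both monotone and $1$-Lipschitz. On such instances a consensus halving up to $\Delta$ goods has discrepancy at most $\Delta$, so a lower bound for discrepancy covers both problems. We consider the two usual ways of presenting a general valuation: an oracle that answers \emph{value queries} $S\mapsto u_i(S)$, and a Boolean circuit.

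\paragraph{Our Main Results.}
There is a trivial algorithm, which ignores the valuations and outputs a uniformly random partition. For $1$-Lipschitz valuations, $u_i(S)-u_i(\oS)$ has mean zero and changes by at most $2$ when an item switches sides. By McDiarmid's inequality~\cite{McD89} and a union bound, the discrepancy is therefore at most $2\sqrt{m\ln n}$ with probability at least $1-2/n$. Our first theorem says that this is optimal up to a constant factor.

\begin{theorem}\label{thm:query}
Let $n$ be sufficiently large, let $m\ge n$ be even, and let $(Q,\Delta)$ be either
\[
 \text{\textup{(i)}}\quad \Big(2^{n^{1/3}},\ \tfrac{1}{100}\sqrt{m\ln n}\Big)
 \qquad\text{or}\qquad
 \text{\textup{(ii)}}\quad \Big(2^{\sqrt n/2},\ \tfrac1{50}\sqrt m\Big).
\]
There is a distribution over $n$-tuples of monotone $1$-Lipschitz valuations on $m$ items with the following properties. Every instance in its support has a partition of discrepancy $0$. Yet any randomized algorithm making at most $Q$ value queries outputs a partition of discrepancy at most $\Delta$ with probability at most $1/Q$.
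\end{theorem}

Taking $m$ to be a large power of $n$, we see that no polynomial-time algorithm attains the guarantee of~\cite{HMMS25,DF25}, or any other guarantee polynomial in $n$. Taking $m$ to be $n$ or $n+1$, we see that the algorithmic versions of Spencer's theorem have no non-additive analogue. The theorem also applies to envy-freeness up to $\Delta$ goods for two groups, since we may put a copy of every agent in each group.

Our second theorem shows that the hardness remains when the algorithm can inspect the valuations. It concerns \UEOPL, the class of total search problems introduced by Fearnley et al.~\cite{FGMS20}, which we recall in Section~\ref{subsec:lines}.

\begin{theorem}\label{thm:circuit}
Fix an integer $C\ge1$. Given $n$ monotone $1$-Lipschitz valuations as circuits, finding a partition of discrepancy at most $n^C$ is \UEOPL-hard under randomized polynomial-time reductions. Hence so is finding a consensus halving up to $n^C$ goods.
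\end{theorem}

The class \UEOPL{} contains the P-matrix linear complementarity problem~\cite{FGMS20}. It also captures the Sink-of-Verifiable-Line problem, which is intractable if sub-exponentially secure indistinguishability obfuscation and injective one-way functions exist~\cite{BPR15}. We do not prove \PPA-hardness, which is the strongest form of the question in~\cite{HMMS25}; see Section~\ref{sec:conclusion}.

The same construction applies to two other problems that are total for topological reasons. A bundle $S$ is \emph{agreeable} if $u_i(S)\ge u_i(\oS)$ for all $i$. Monotone valuations always admit an agreeable bundle of size at most $(m+n)/2$~\cite{MS19}, and the \emph{Agreeable Set} problem asks for one. The Kneser graph $K(m,k)$ has the $k$-subsets of $[m]$ as vertices and joins disjoint sets. Its chromatic number is $m-2k+2$~\cite{Lov78}. The \emph{Kneser} problem asks for a monochromatic edge in a given coloring with fewer colors.

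\begin{corollary}\label{cor:other}
The Agreeable Set and Kneser problems have randomized query complexity $2^{\Omega(m^{1/4})}$ for infinitely many $m$. When the input is given by circuits, both are \UEOPL-hard under randomized polynomial-time reductions.
\end{corollary}

\subsection{Related Work}\label{subsec:related}

\paragraph{Non-Additive Valuations.}
The existence theorems of~\cite{HMMS25,DF25} place the items on a line, divide the line with $n$ cuts, and round the items that were cut. A solution can thus be found by trying $m^{O(n)}$ partitions. Avila et al.~\cite{ARW26} studied the discrepancy of coverage functions in a sparse setting. Value queries have also been studied for envy-freeness up to one good among individual agents~\cite{DI26}, where polynomially many queries suffice for all monotone valuations. In a different direction, Benad\`e et al.~\cite{BHPV24} introduced the \emph{random renaming} model, in which each agent's valuation is composed with an independent random permutation of the items. Manurangsi~\cite{Man26} proved that envy-free allocations exist with high probability in this model for any fixed number of agents dividing $m$.

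\paragraph{Hardness for Divisible Resources.}
Consensus halving of an interval with $n$ cuts is \PPA-complete~\cite{FG18}. For general valuations it stays hard with a constant number of agents, both for circuits and for queries~\cite{DFH22}. Goldberg et al.~\cite{GHIMS22} proved hardness for divisible items with non-additive valuations when few items may be cut. All of these results limit the number of cuts, and that limit is what confines an algorithm to a space of low dimension. In our problem the two bundles may be interleaved arbitrarily. This freedom matters: for additive valuations, allowing more cuts makes the divisible problem easy~\cite{AG21}.

\paragraph{The Agreeable Set and Kneser Problems.}
Manurangsi and Suksompong~\cite{MS19} gave efficient algorithms for Agreeable Set with two or three agents and asked about more agents. Efficient algorithms are known for additive valuations~\cite{GHIMS22} and when $n$ is very close to $m$~\cite{Hav24a}. Deng et al.~\cite{DFK17} asked whether the Kneser problem is \PPA-complete. Haviv proved \PPA-hardness for its restriction to Schrijver graphs~\cite{Hav22}, and for a variant in which one may also ask whether a given set contains a vertex of a given color~\cite{Hav24b}. We are not aware of an earlier superpolynomial query lower bound, or an earlier hardness result for circuits, for either problem as stated above.

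\paragraph{Lower Bounds from Hidden Lines.}
We borrow three classical ideas. Hiding a long line in a continuous map goes back to Hirsch et al.~\cite{HPV89}. Revealing a sequence of random vectors one at a time is the method of Nemirovski~\cite{Nem94}. Traversing an exponentially long line while holding logarithmically many checkpoints is Bennett's pebbling strategy~\cite{Ben89}, which was brought to total search problems in~\cite{AKV04,BPR15}. The new point here is to realize these ideas in an odd Lipschitz map whose range has far smaller dimension than its domain.

\subsection{Proof Overview}\label{subsec:overview}

Identify a bundle $S$ with the vector $x\in\{\pm1\}^m$ that equals $1$ exactly on $S$, so that $\oS$ corresponds to $-x$. It suffices to build an odd Lipschitz map $F:\{\pm1\}^m\to\Z^N$, with $N<n$, for which it is hard to find a point with $\|F(x)\|_\infty<c$. Here $c$ is about twice the target discrepancy.

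\paragraph{Tiers as Locks.}
The key step in~\cite{Man26} is to forget everything about a valuation except its \emph{top tier}, a family of bundles of some small density. After random renaming, a fixed bundle lies in the tier with probability equal to that density, independently across agents. If a fixed allocation is good for everyone with probability $\mu$, then a second moment argument shows that a suitable fixed list of somewhat more than $1/\mu$ allocations contains a good one.

Our argument resembles the other side of this threshold: a much shorter fixed list contains none. Take $r$ additive valuations with independent uniform $\pm1$ values, a distribution that is invariant under renaming. Rank the bundles by how evenly they split all $r$ valuations, and call the top tier a \emph{lock}. A fixed bundle opens the lock with a probability $\alpha$ that is exponentially small. Only this first-moment estimate is needed. The difficulty is that an algorithm is not a fixed list. Once it sees the $r$ valuations, it can open the lock by additive discrepancy minimization.

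\paragraph{Chaining the Locks.}
We therefore use a sequence of locks $1,\dots,T$, and let $F$ display lock $\tau$ only at points that open lock $\tau-1$ or lock $\tau$. Lock $0$ is always open. An algorithm must then learn the locks in order, which takes about $T$ queries. To keep $\|F\|_\infty$ large, it is natural to display the first lock that is not open. This fails, because many locks can be half open at the same point. The first closed lock is then ambiguous, and a Lipschitz map needs separate coordinates for all the candidates. That would give $N=Tr$ and no useful bound.

\paragraph{Binary Search.}
We do not need the \emph{first} closed lock. Any closed lock that follows an open one will do, and such a lock can be found by binary search. The search moves right at an open lock and left at a closed one. If it meets a half-open lock, it stops and displays that lock. This is harmless, because a query that half opens a lock already knows it. It also removes the ambiguity: while a lock is being displayed in this way, we can fade out its left subtree before fading in its right subtree. All nodes at one depth of the search tree can therefore share the same $r$ coordinates, and $N=r\log_2(T+1)$ coordinates suffice.

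\paragraph{Replacing the Oracle by a Circuit.}
A circuit cannot keep secrets, so we attach the locks to the vertices of an instance of a \UEOPL-hard line-following problem. The circuit must now work out which of exponentially many locks a given point opens. We assemble all locks from one polynomial-size pool of random additive valuations, using an error-correcting code. No point splits more than a small fraction of the pool evenly, so the open locks can be listed by list recovery.

\section{Preliminaries}\label{sec:prelim}

Throughout, $m$ is even and $X:=\{\pm1\}^m$, with Hamming distance $\dist$. We move freely between bundles and points of $X$.

\subsection{Odd Lipschitz Maps}\label{subsec:maps}

A map $F:X\to\R^N$ is \emph{odd} if $F(-x)=-F(x)$ and \emph{even} if $F(-x)=F(x)$. It is \emph{$1$-Lipschitz} if $\|F(x)-F(x')\|_\infty\le\dist(x,x')$. Minima, maxima and medians of real $1$-Lipschitz functions are $1$-Lipschitz. For $a\in X$, the map $x\mapsto\frac12\langle a,x\rangle$ is odd, $1$-Lipschitz and integer-valued. If $a$ is uniformly random, its value at any fixed $x$ is distributed as
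\[
 B:=\mathrm{Bin}(m,\tfrac12)-\tfrac m2 .
\]

We use the following standard facts. The first holds because each value of $B$ has probability at most $1/\sqrt m$.

\begin{proposition}\label{prop:facts}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] For every integer $t\ge1$, we have $\Prb[|B|<t]\le 2t/\sqrt m$.
\item[\textup{(b)}] \textup{\cite[Proposition~7.3.2]{MV08}} For every integer $0\le t\le m/8$, we have $\Prb[B\ge t]\ge\frac1{15}e^{-16t^2/m}$.
\item[\textup{(c)}] \textup{\cite[Theorem~4.4]{MU05}} If $Y$ is a sum of independent indicators and $M\ge6\,\mathbb E[Y]$, then $\Prb[Y\ge M]\le2^{-M}$.
\item[\textup{(d)}] \textup{\cite{Spe85}} There is an absolute constant $K$ such that every matrix $A$ with $r$ rows and entries in $[-1,1]$ has a sign vector $y$ with $\|Ay\|_\infty\le K\sqrt r$.
\end{enumerate}
\end{proposition}

\subsection{Line Systems}\label{subsec:lines}

\begin{definition}[Line System]\label{def:line}
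Let $L\ge1$ and $T:=2^L-1$. A \emph{line system of depth $L$} consists of a finite vertex set $V$, a map $\pos:V\to\{0,\dots,T\}$, a start vertex $w_0$ with $\pos(w_0)=0$, and a map $\nxt:V\to V\cup\{\bot\}$ such that $\pos(\nxt(w))=\pos(w)+1$ whenever $\nxt(w)\ne\bot$.

A vertex $w$ with $\nxt(w)=\bot$ is a \emph{sink}. A \emph{witness} is either a set $\{w\}$ in which $w$ is a sink, or a set $\{w,w'\}$ of two distinct vertices with the same position.
\end{definition}

A witness always exists, since following $\nxt$ from $w_0$ leads to a sink. In the search problem \textsc{Line}, the set $V\subseteq\{0,1\}^\kappa$ and the maps $\pos,\nxt$ are given by circuits, and the task is to find a witness. The condition on $\nxt$ is enforced by replacing any output that violates it with $\bot$. This is the problem \textsc{UniqueForwardEOPL+1} of Fearnley et al.

\begin{proposition}[\cite{FGMS20}]\label{prop:line}
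\textsc{Line} is \UEOPL-hard.\footnote{The defining problem of \UEOPL{} has a successor circuit $\mathsf S$ and a potential $\mathsf V$, and reduces to \textsc{Line} by subdividing edges. Replace each $z$ with $\mathsf S(z)\ne z$ by the pairs $(z,j)$ with $j=\mathsf V(z)$ or $\mathsf V(z)<j<\mathsf V(\mathsf S(z))$, and give $(z,j)$ position $j$. A sink yields the end of a line or an edge along which the potential does not increase. Two vertices with the same position yield a violation of uniqueness. All of these are accepted as solutions in~\cite{FGMS20}.}
\end{proposition}

\section{Proofs of the Main Theorems via Hard Odd Maps}\label{sec:main}

We first state two lemmas, which provide odd Lipschitz maps whose small values are hard to find, and deduce our results from them. The lemmas are proved in Section~\ref{sec:maps}.

\subsection{Hard Odd Maps for Oracles and Circuits}\label{subsec:lemmas}

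In the first lemma, a query at $x$ returns the entire vector $F(x)$.

\begin{lemma}\label{lem:query}
Let $L\ge2$ and $r,c\ge1$ be integers, and let $\alpha:=\Prb[|B|<5c]^r$. There is a random odd $1$-Lipschitz map $F:X\to\{-c,\dots,c\}^{Lr}$ with the following properties.
\begin{enumerate}
\item[\textup{(a)}] Any randomized algorithm making at most $2^L-3$ queries to $F$ outputs a point $x$ with $\|F(x)\|_\infty<c$ with probability at most $4^L\alpha$.
\item[\textup{(b)}] If $4c\ge K\sqrt r$, then there is always a bundle $S$ with $|S|=m/2$ and $F(S)=0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:circuit}
Fix an integer $C\ge1$. There is a randomized polynomial-time algorithm that takes an instance of \textsc{Line} and outputs integers $m,N,c$ with $m$ even and $2(N+1)^C<c\le m/2$, together with a circuit. With probability at least $1-2^{-m}$, the following both hold.
\begin{enumerate}
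\item[\textup{(a)}] The circuit computes an odd $1$-Lipschitz map $F:X\to\{-c,\dots,c\}^N$.
\item[\textup{(b)}] From any $x$ with $\|F(x)\|_\infty<c$, a witness can be computed in polynomial time.
\end{enumerate}
\end{lemma}

\subsection{Proofs of Theorems~\ref{thm:query} and~\ref{thm:circuit} and Corollary~\ref{cor:other}}\label{subsec:derive}

\paragraph{From Odd Maps to Valuations.}
Let $F:X\to\Z^N$ be odd and $1$-Lipschitz, and let $n>N$. Put $F_i:=0$ for $N<i\le n$, and define
\begin{equation}\label{eq:valuation}
 u_i(S):=\tfrac12\big(|S|+F_i(S)-F_i(\emptyset)\big)\qquad(i\in[n]).
\end{equation}
Then $u_i(\emptyset)=0$ and all marginal values lie in $[0,1]$, so $u_i$ is monotone and $1$-Lipschitz. As $F$ is odd,
\begin{equation}\label{eq:difference}
 u_i(S)-u_i(\oS)=|S|-\tfrac m2+F_i(S).
\end{equation}
Subtracting the identity for agent $n$ from the one for agent $i$ shows that
\begin{equation}\label{eq:transfer}
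 (S,\oS)\text{ has discrepancy less than }c/2\quad\Longrightarrow\quad\|F(S)\|_\infty<c .
\end{equation}
Also, if $|S|=m/2$ and $F(S)=0$, then $(S,\oS)$ has discrepancy $0$. Finally, $Q$ value queries can be answered with $Q+1$ queries to $F$, the extra one being at $\emptyset$.

\begin{proof}[Proof of Theorem~\ref{thm:query}]
In case (i), set
\[
 L:=\lceil n^{1/3}\rceil+1,\qquad r:=\Big\lfloor\frac{n-1}{L}\Big\rfloor,\qquad c:=\Big\lfloor\frac{\sqrt{m\ln n}}{45}\Big\rfloor .
\]
Then $5c\le m/8$ and $16(5c)^2/m\le\frac15\ln n$. Proposition~\ref{prop:facts}(b) gives
\[
 \alpha\le\Big(1-\tfrac1{15}n^{-1/5}\Big)^r=\exp\big(-\Omega(n^{7/15})\big)\le8^{-L}
\]
for large $n$. In case (ii), set
\begin{equation}\label{eq:param2}
 L:=\Big\lfloor\sqrt{(n-1)/3}\Big\rfloor,\qquad r:=3L,\qquad c:=\Big\lfloor\frac{\sqrt m}{20}\Big\rfloor .
\end{equation}
Proposition~\ref{prop:facts}(a) gives $\alpha\le2^{-r}=8^{-L}$.

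In both cases, for large $n$ and all $m\ge n$, we have
\[
 Lr<n,\qquad \Delta<c/2,\qquad Q+1\le2^L-3,\qquad 4c\ge K\sqrt r .
\]
The last inequality holds because $r\le n^{2/3}$ and $c=\Omega(\sqrt n)$. Take $F$ from Lemma~\ref{lem:query} and define the valuations by~\eqref{eq:valuation}. Part (b) of the lemma gives a partition of discrepancy $0$. By part (a) and~\eqref{eq:transfer}, an algorithm with $Q$ value queries succeeds with probability at most $4^L8^{-L}=2^{-L}\le1/Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Apply Lemma~\ref{lem:circuit} to an instance of \textsc{Line}, set $n:=N+1$, and output circuits for the valuations~\eqref{eq:valuation}. Suppose that the conclusions of the lemma hold. Since $n^C<c/2$, any partition of discrepancy at most $n^C$ has $\|F(S)\|_\infty<c$ by~\eqref{eq:transfer}, and so yields a witness. Proposition~\ref{prop:line} completes the proof.
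\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:other}]
Let $F:X\to\{-c,\dots,c\}^N$ be odd and $1$-Lipschitz, with $N<c\le m/2$. We reduce finding a point with $\|F\|_\infty<c$ to each of the two problems.

For Agreeable Set, take $n=2N$ agents, with the valuations that~\eqref{eq:valuation} assigns to the coordinates of $F$ and of $-F$. By~\eqref{eq:difference}, an agreeable bundle $S$ satisfies $\|F(S)\|_\infty\le|S|-m/2$. If $|S|\le(m+n)/2$, this is at most $N<c$.

For Kneser, let $k:=m/2-c+1$, so that $K(m,k)$ has chromatic number $2c$. Color $S$ by the first index $i$ maximizing $|F_i(S)|$, together with the sign of $F_i(S)$, counting $0$ as positive. This uses at most $2N<2c$ colors. Let $S,S'$ be disjoint $k$-sets of the same color. If $\|F(S)\|_\infty=\|F(S')\|_\infty=c$, then $F_i(S)=F_i(S')=\pm c$ for some $i$, and so $|F_i(S')-F_i(\oS)|=2c$. This is impossible, as $\dist(S',\oS)=m-2k=2c-2$. Hence one of the two endpoints has $\|F\|_\infty<c$.

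Each reduction uses at most two additional queries. For the query bound, apply Lemma~\ref{lem:query} with
\[
 r=3L,\qquad N=3L^2,\qquad c=N+1,\qquad m=400c^2 .
\]
As in~\eqref{eq:param2}, we have $\alpha\le8^{-L}$, and here $L=\Theta(m^{1/4})$. For circuits, apply Lemma~\ref{lem:circuit} with $C=1$.
\end{proof}

\section{Construction of the Hard Odd Maps}\label{sec:maps}

Section~\ref{subsec:construction} turns any line system whose vertices carry locks into an odd Lipschitz map. We obtain Lemma~\ref{lem:query} by using independent locks (Section~\ref{subsec:proof-query}), and Lemma~\ref{lem:circuit} by using locks built from a code (Section~\ref{subsec:proof-circuit}).

\subsection{The Binary Search Map}\label{subsec:construction}

Fix a line system of depth $L$ and integers $r,c\ge1$. Suppose that every vertex $w\ne w_0$ carries an odd $1$-Lipschitz map $A_w:X\to\Z^r$, its \emph{lock}. Put $d_w(x):=\|A_w(x)\|_\infty$ for $w\ne w_0$, and $d_{w_0}:=0$. The \emph{tier} of $w$ is $\cT_w:=\{x:d_w(x)<5c\}$. For $x\in X$, define
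\[
 \Lambda(x):=\{w\in V:x\in\cT_w\},\qquad
 \Lambda^+(x):=\Lambda(x)\cup\{\nxt(w):w\in\Lambda(x),\ \nxt(w)\ne\bot\}.
\]

We need three further families of functions on $X$:
\begin{align*}
 D_\tau&:=\min\big(\{5c\}\cup\{d_w:\pos(w)=\tau\}\big) &&(0\le\tau\le T),\\
 s_w&:=\min\{d_y:\ y=w\text{ or }\nxt(y)=w\} &&(w\in V),\\
 b&:=\min_{W\text{ a witness}}\ \max_{w\in W}s_w .
\end{align*}
Thus $D_\tau$ is small when a lock at position $\tau$ is open, $s_w$ is small when the lock of $w$ may be displayed, and $b$ is small when a whole witness may be displayed. Note that
\begin{equation}\label{eq:visible}
 s_w(x)<5c\quad\Longleftrightarrow\quad w\in\Lambda^+(x).
\end{equation}

Arrange the positions $1,\dots,T$ in the complete binary search tree with root $2^{L-1}$, and number its depths $1,\dots,L$. Write $[z]:=\min\{c,\max\{0,z\}\}$. For a node $\tau$, let $p_\tau$ be the minimum of $c$ and the following functions, one for each proper ancestor $\rho$ of $\tau$:
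\[
 [\,2c-D_\rho\,]\quad\text{if }\tau>\rho,\qquad\qquad
 [\,D_\rho-2c\,]\quad\text{if }\tau<\rho .
\]
For a vertex $w$ with $\pos(w)\ge1$, define its \emph{amplitude}
\begin{equation}\label{eq:amplitude}
 e_w:=\min\big\{\,p_{\pos(w)},\ [\,4c-s_w\,],\ [\,b-4c\,]\,\big\}.
\end{equation}
All of $d_w,D_\tau,s_w,b,p_\tau,e_w$ are even, $1$-Lipschitz and integer-valued.

Let $G_w(x)\in\Z^r$ be obtained by truncating each coordinate of $A_w(x)$ to the interval $[-e_w(x),e_w(x)]$. Each coordinate of $G_w$ is the median of $-e_w$, $e_w$ and a coordinate of $A_w$, so $G_w$ is odd and $1$-Lipschitz. Moreover,
\begin{equation}\label{eq:norm}
 \|G_w\|_\infty=\min\{d_w,e_w\}.
\end{equation}
Finally, let $V_\ell$ be the set of vertices whose position has depth $\ell$, and define
\[
 F:=(F^1,\dots,F^L):X\to\Z^{Lr},\qquad F^\ell:=\sum_{w\in V_\ell}G_w .
\]

\begin{lemma}\label{lem:lipschitz}
For each $x$ and $\ell$, at most one $w\in V_\ell$ has $e_w(x)>0$. The map $F$ is odd and $1$-Lipschitz, and $\|F\|_\infty\le c$.
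\end{lemma}

\begin{proof}
Let $w,w'\in V_\ell$ be distinct, and suppose that $e_w(x)>0$ and $e_{w'}(x')>0$. We claim that
\begin{equation}\label{eq:exclusive}
 e_w(x)+e_{w'}(x')\le\dist(x,x').
\end{equation}
We will use the fact that $[z]\le z$ whenever $[z]>0$.

Suppose first that the two positions differ, say $\pos(w)>\pos(w')$. They have the same depth, so their lowest common ancestor $\rho$ is a proper ancestor of both, and $\pos(w)>\rho>\pos(w')$. Hence
\[
 e_w(x)+e_{w'}(x')\le\big(2c-D_\rho(x)\big)+\big(D_\rho(x')-2c\big)\le\dist(x,x').
\]

Suppose next that the positions agree. Then $\{w,w'\}$ is a witness, so $b(x)\le\max\{s_w(x),s_{w'}(x)\}$. Since $e_w(x)>0$, we have $s_w(x)<4c<b(x)$. It follows that $b(x)\le s_{w'}(x)$, and so
\[
 e_w(x)+e_{w'}(x')\le\big(b(x)-4c\big)+\big(4c-s_{w'}(x')\big)\le s_{w'}(x)-s_{w'}(x')\le\dist(x,x').
\]
This proves~\eqref{eq:exclusive}.

Taking $x=x'$ in~\eqref{eq:exclusive} gives the first assertion. Together with~\eqref{eq:norm}, it implies $\|F\|_\infty\le c$. The map $F$ is odd because every $G_w$ is.

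For the Lipschitz bound, fix $x,x'$ and $\ell$. If at most one vertex of $V_\ell$ has positive amplitude at either point, then $F^\ell$ agrees at both points with the zero map or with a single $G_w$, and we are done. Otherwise $F^\ell(x)=G_w(x)$ and $F^\ell(x')=G_{w'}(x')$ for distinct $w,w'$ with $e_w(x),e_{w'}(x')>0$. In this case~\eqref{eq:norm} and~\eqref{eq:exclusive} give $\|F^\ell(x)-F^\ell(x')\|_\infty\le\dist(x,x')$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $\|F(x)\|_\infty<c$, then $\Lambda^+(x)$ contains a witness. If $b(x)\le4c$, then $F(x)=0$.
\end{lemma}

\begin{proof}
The second statement is immediate from~\eqref{eq:amplitude}. For the first, suppose that $\Lambda^+(x)$ contains no witness. All functions below are evaluated at $x$. By~\eqref{eq:visible} we have $b\ge5c$, and so $[b-4c]=c$. By Lemma~\ref{lem:lipschitz} and~\eqref{eq:norm}, it is enough to find a vertex $w$ with $\pos(w)\ge1$, $e_w=c$ and $d_w\ge c$.

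Run a binary search, starting from $\mathrm{lo}=0$ and $\mathrm{hi}=2^L$. While $\mathrm{hi}-\mathrm{lo}>1$, visit the node $\tau=(\mathrm{lo}+\mathrm{hi})/2$ and proceed as follows:
\begin{itemize}
\item if $D_\tau\le c$, set $\mathrm{lo}:=\tau$;
\item if $D_\tau\ge3c$, set $\mathrm{hi}:=\tau$;
\item otherwise, stop.
\end{itemize}
The visited nodes form a path from the root. The search moves right at $\rho$ only if $[2c-D_\rho]=c$, and left only if $[D_\rho-2c]=c$. Hence $p_\tau=c$ at every visited node $\tau$.

Suppose that the search stops at $\tau$. Then some $w$ at position $\tau$ has $c<d_w<3c$. Since $s_w\le d_w<3c$, we have $[4c-s_w]=c$. Thus $e_w=c$, as required.

Otherwise the search ends with $\mathrm{hi}=\mathrm{lo}+1$. We have $D_{\mathrm{lo}}\le c$, where for $\mathrm{lo}=0$ we use $d_{w_0}=0$. Choose a vertex $y$ at position $\mathrm{lo}$ with $d_y\le c$. Then $y\in\Lambda(x)$, so $y$ is not a sink, and $w:=\nxt(y)$ is a vertex at position $\mathrm{hi}$. In particular $\mathrm{hi}\le T$. The node $\mathrm{hi}$ was therefore visited, which gives $p_{\mathrm{hi}}=c$ and $d_w\ge D_{\mathrm{hi}}\ge3c$. Since $s_w\le d_y\le c$, we again have $e_w=c$.
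\end{proof}

\begin{lemma}\label{lem:local}
Given the list $\Lambda(x)$, the vector $F(x)$ can be computed in polynomial time using only $\pos(w)$, $\nxt(w)$ and $A_w(x)$ for $w\in\Lambda^+(x)$.
\end{lemma}

\begin{proof}
The amplitudes~\eqref{eq:amplitude} do not change if $s_w$ and $b$ are capped at $5c$. The values $D_\tau$ and $\min\{s_w,5c\}$ depend only on the vertices of $\Lambda(x)$ and their values $d_w(x)$. By~\eqref{eq:visible}, $\min\{b,5c\}$ depends only on the witnesses contained in $\Lambda^+(x)$. Also by~\eqref{eq:visible}, $e_w(x)=0$ for $w\notin\Lambda^+(x)$. It thus suffices to compute $G_w(x)$ for $w\in\Lambda^+(x)$, and each such $w$ involves fewer than $L$ of the values $D_\rho$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:query}}\label{subsec:proof-query}

\begin{proof}[Proof of Lemma~\ref{lem:query}]
Take the line system with $V=\{0,\dots,T\}$, $w_0=0$, $\pos(\tau)=\tau$, $\nxt(\tau)=\tau+1$ for $\tau<T$, and $\nxt(T)=\bot$. Its only witness is $\{T\}$. For $\tau\in[T]$, let
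\[
 A_\tau(x):=\big(\tfrac12\langle a_{\tau,1},x\rangle,\dots,\tfrac12\langle a_{\tau,r},x\rangle\big),
\]
where all the $a_{\tau,j}\in X$ are independent and uniform. The tiers $\cT_1,\dots,\cT_T$ are then independent, and
\begin{equation}\label{eq:density}
 \Prb[x\in\cT_\tau]=\alpha\qquad\text{for every fixed }x\in X\text{ and }\tau\in[T].
\end{equation}
Let $F$ be the resulting binary search map. By Lemma~\ref{lem:lipschitz}, it is odd, $1$-Lipschitz and bounded by $c$.

(a) By fixing its coins and padding its queries, we may assume that the algorithm is deterministic and makes exactly $J:=T-2=2^L-3$ queries. Consider a \emph{simulated} run, in which the $t$-th query $x^t$ is answered by applying the procedure of Lemma~\ref{lem:local} to the list
\[
 \Lambda(x^t)\cap\{0,\dots,t-1\}
\]
in place of $\Lambda(x^t)$. Let $x^{J+1}$ be the output of this run. The answer to the $t$-th query is a function of $x^t$ and $A_1,\dots,A_t$. By induction, $x^t$ is a function of $A_1,\dots,A_{t-1}$, so it is independent of $\cT_\tau$ for every $\tau\ge t$. By~\eqref{eq:density} and a union bound, the event
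\[
 \mathcal E:=\big\{x^t\in\cT_\tau\text{ for some }t\le J+1\text{ and some }\tau\ge t\big\}
\]
has probability at most $(J+1)T\alpha\le4^L\alpha$.

Suppose that $\mathcal E$ does not occur. Then $\Lambda(x^t)\subseteq\{0,\dots,t-1\}$ for every $t\le J+1$. All simulated answers are therefore correct, and the real run also outputs $x^{J+1}$. Moreover, $\Lambda^+(x^{J+1})\subseteq\{0,\dots,T-1\}$ contains no witness. Lemma~\ref{lem:sound} gives $\|F(x^{J+1})\|_\infty=c$.

(b) Consider the points $x$ with $x_{2j-1}=y_j$ and $x_{2j}=-y_j$, where $y\in\{\pm1\}^{m/2}$. Each is a bundle of size $m/2$. On these points, $A_T$ is a linear map of $y$ with coefficients in $\{-1,0,1\}$. By Proposition~\ref{prop:facts}(d), one of them has $d_T(x)\le K\sqrt r\le4c$. Then $b(x)\le4c$, and $F(x)=0$ by Lemma~\ref{lem:sound}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:circuit}}\label{subsec:proof-circuit}

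We use the codes of Parvaresh and Vardy~\cite{PV05}, as analyzed by Guruswami et al.~\cite{GUV09}. Let $q$ be a prime, and let $\kappa\ge2$ and $\lambda,h\ge1$ be integers. Fix an irreducible polynomial $E\in\Fq[Y]$ of degree $\kappa$; one can be found in time polynomial in $q$ and $\kappa$~\cite{Sho90}. For $f\in\Fq[Y]$ of degree less than $\kappa$, put $f_j:=f^{h^j}\bmod E$ and
\[
 \Gamma(f,y):=\big(y,f_0(y),\dots,f_{\lambda-1}(y)\big)\in\Fq^{\lambda+1}\qquad(y\in\Fq).
\]
The following list recovery statement is the algorithmic form of the expansion theorem in~\cite{GUV09}. We include their short argument in the form that we need.

\begin{proposition}[\cite{PV05,GUV09}]\label{prop:list}
Suppose that $2\kappa\lambda h\le q$. Given $Z\subseteq\Fq^{\lambda+1}$ with $|Z|<qh^\lambda/2$, one can list, deterministically and in time polynomial in $q^\lambda$, all $f$ of degree less than $\kappa$ such that $\Gamma(f,y)\in Z$ for every $y\in\Fq$.
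\end{proposition}

\begin{proof}
There are $\lceil q/2\rceil h^\lambda>|Z|$ monomials in $Y,Y_0,\dots,Y_{\lambda-1}$ of degree less than $q/2$ in $Y$ and less than $h$ in each $Y_j$. By linear algebra, find a nonzero combination $P$ of them that vanishes on $Z$. Since $E$ has no root in $\Fq$, we may divide out powers of $E(Y)$ and assume that $E$ does not divide $P$.

If $f$ is as in the statement, then $P(Y,f_0(Y),\dots,f_{\lambda-1}(Y))$ has $q$ roots and degree less than $q/2+\kappa\lambda h\le q$, so it is zero. Hence $f$ is a root of
\[
 P^*(U):=P\big(Y,U,U^h,\dots,U^{h^{\lambda-1}}\big)\bmod E
\]
over the field $\Fq[Y]/(E)$. Distinct monomials in the $Y_j$ give distinct powers of $U$, so $P^*$ is nonzero, and its degree is less than $h^\lambda$. Find its roots by Berlekamp's algorithm~\cite{Ber70} and test each of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
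Let the instance of \textsc{Line} have depth $L$ and vertex set $V\subseteq\{0,1\}^\kappa$, where we may assume $\kappa\ge2$. Set $\lambda:=2C+1$ and $\gamma:=\frac12(4\kappa\lambda)^{-\lambda}$. For a prime $q\ge2\kappa\lambda$ to be chosen, define
\[
 h:=\Big\lfloor\frac{q}{2\kappa\lambda}\Big\rfloor,\qquad
 M:=\gamma q^{\lambda+1},\qquad
 m:=2\Big\lfloor\frac M4\Big\rfloor,\qquad
 c:=\Big\lfloor\frac{\gamma\sqrt m}{60}\Big\rfloor,\qquad
 N:=Lq .
\]
Since $h\ge q/(4\kappa\lambda)$, we have $M\le qh^\lambda/2$. Clearly $c\le m/2$. Once $\gamma^{3/2}q$ exceeds a large constant, we have $c=\Theta(\gamma^{3/2}q^{C+1})$, whereas $(N+1)^C\le(2L)^Cq^C$. We may therefore choose $q=\Theta_C(L^C\gamma^{-3/2})$ so that $c>2(N+1)^C$. As $C$ is fixed, all the parameters and $q^\lambda$ are polynomial in $\kappa$ and $L$.

Draw independent uniform vectors $a_z\in X$, one for each $z\in\Fq^{\lambda+1}$. This is the only randomness in the reduction. Identify a vertex $w$ with the polynomial whose coefficients are the bits of $w$, and give it the lock
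\[
 A_w(x):=\big(\tfrac12\langle a_{\Gamma(w,y)},x\rangle\big)_{y\in\Fq}\in\Z^q .
\]
Let $F:X\to\{-c,\dots,c\}^N$ be the binary search map, with $r=q$. It is odd and $1$-Lipschitz by Lemma~\ref{lem:lipschitz}.

It remains to compute $\Lambda(x)$. Let
\[
 Z(x):=\big\{z\in\Fq^{\lambda+1}:\ \tfrac12|\langle a_z,x\rangle|<5c\big\}.
\]
For fixed $x$, the events $z\in Z(x)$ are independent. By Proposition~\ref{prop:facts}(a), each has probability at most $10c/\sqrt m\le\gamma/6$, so $\mathbb E[|Z(x)|]\le M/6$. Proposition~\ref{prop:facts}(c) gives
\[
 \Prb\big[|Z(x)|\ge M\big]\le2^{-M}\le4^{-m}.
\]
By a union bound, with probability at least $1-2^{-m}$ we have $|Z(x)|<M\le qh^\lambda/2$ for all $x\in X$ simultaneously. Assume that this holds.

A vertex $w\ne w_0$ belongs to $\Lambda(x)$ exactly when $\Gamma(w,y)\in Z(x)$ for all $y\in\Fq$. We can thus compute $\Lambda(x)$ in polynomial time: apply Proposition~\ref{prop:list} to $Z(x)$, keep the polynomials that encode vertices, and add $w_0$. By Lemma~\ref{lem:local}, we can then compute $F(x)$ in polynomial time. The reduction outputs a circuit for this computation with the vectors $a_z$ built in, which proves (a).

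For (b), suppose that $\|F(x)\|_\infty<c$. By Lemma~\ref{lem:sound}, the list $\Lambda^+(x)$ contains a witness. We compute this list and inspect its elements and pairs of elements.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the consensus halvings guaranteed by~\cite{HMMS25,DF25} cannot be found efficiently. In the value query model the result is unconditional. For $n\le m\le n^{O(1)}$, it determines the best discrepancy that a polynomial-time algorithm can guarantee to be $\Theta(\sqrt{m\log n})$, which a random partition already achieves. For circuits, we have shown \UEOPL-hardness under randomized reductions.

Three questions remain. First, is the circuit problem \PPA-hard? Our proof of Lemma~\ref{lem:lipschitz} treats two vertices at the same position as a solution. This is legitimate for \UEOPL, but we do not see how to handle instances with many lines. Second, the query complexity of attaining discrepancy $O(\sqrt{n\log n})$ lies between $2^{\Omega(\sqrt n)}$ and $m^{O(n)}$ when $m$ is at least a large multiple of $n\log n$. The square root arises because each of the $L$ levels of the search uses a lock with about $L$ coordinates, so closing the gap by this method would require the levels to share their locks. Third, our valuations rely on the fact that one bundle determines the other, and we leave open the case of three or more bundles.

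\section*{AI Disclosure}

This paper, including its proofs, was written by an AI system. It has not been refereed or formally verified.

\begin{thebibliography}{GHIMS22}
\small

\bibitem[AG21]{AG21} N.~Alon and A.~Graur. Efficient splitting of necklaces. In \emph{ICALP}, 2021.

\bibitem[AKV04]{AKV04} T.~Abbott, D.~Kane, and P.~Valiant. On algorithms for Nash equilibria. Manuscript, 2004.

\bibitem[ARW26]{ARW26} T.~Rocha Avila, L.~Rohwedder, and L.~Wennmann. Non-additive discrepancy: Coverage functions in a Beck--Fiala setting. arXiv:2602.09948, 2026.

\bibitem[Ban10]{Ban10} N.~Bansal. Constructive algorithms for discrepancy minimization. In \emph{FOCS}, 2010.

\bibitem[Ben89]{Ben89} C.~H. Bennett. Time/space trade-offs for reversible computation. \emph{SIAM J. Comput.}, 18(4), 1989.

\bibitem[Ber70]{Ber70} E.~R. Berlekamp. Factoring polynomials over large finite fields. \emph{Math. Comp.}, 24, 1970.

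\bibitem[BHPV24]{BHPV24} G.~Benad\`e, D.~Halpern, A.~Psomas, and P.~Verma. On the existence of envy-free allocations beyond additive valuations. In \emph{EC}, 2024.

\bibitem[BPR15]{BPR15} N.~Bitansky, O.~Paneth, and A.~Rosen. On the cryptographic hardness of finding a Nash equilibrium. In \emph{FOCS}, 2015.

\bibitem[DF25]{DF25} M.~Dupr\'e la Tour and K.~Fujii. Discrepancy and fair division for non-additive valuations. arXiv:2509.16802, 2025.

\bibitem[DFH22]{DFH22} A.~Deligkas, A.~Filos-Ratsikas, and A.~Hollender. Two's company, three's a crowd: Consensus-halving for a constant number of agents. \emph{Artif. Intell.}, 313, 2022.

\bibitem[DFK17]{DFK17} X.~Deng, Z.~Feng, and R.~Kulkarni. Octahedral Tucker is PPA-complete. \emph{Electronic Colloquium on Computational Complexity}, 2017.

\bibitem[DI26]{DI26} M.~Dupr\'e la Tour and A.~Igarashi. Computing EF1 allocations with few value queries. arXiv:2611.22376, 2026.

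\bibitem[FG18]{FG18} A.~Filos-Ratsikas and P.~W. Goldberg. Consensus halving is PPA-complete. In \emph{STOC}, 2018.

\bibitem[FGMS20]{FGMS20} J.~Fearnley, S.~Gordon, R.~Mehta, and R.~Savani. Unique end of potential line. \emph{J. Comput. Syst. Sci.}, 114, 2020.

\bibitem[GHIMS22]{GHIMS22} P.~W. Goldberg, A.~Hollender, A.~Igarashi, P.~Manurangsi, and W.~Suksompong. Consensus halving for sets of items. \emph{Math. Oper. Res.}, 47(4), 2022.

\bibitem[GUV09]{GUV09} V.~Guruswami, C.~Umans, and S.~Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{J. ACM}, 56(4), 2009.

\bibitem[Hav22]{Hav22} I.~Haviv. The complexity of finding fair independent sets in cycles. \emph{Comput. Complexity}, 31, 2022.

\bibitem[Hav24a]{Hav24a} I.~Haviv. Fixed-parameter algorithms for the Kneser and Schrijver problems. \emph{SIAM J. Comput.}, 53(2), 2024.

\bibitem[Hav24b]{Hav24b} I.~Haviv. The chromatic number of Kneser hypergraphs via consensus division. In \emph{ITCS}, 2024.

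\bibitem[HMMS25]{HMMS25} A.~Hollender, P.~Manurangsi, R.~Meka, and W.~Suksompong. Discrepancy beyond additive functions with applications to fair division. arXiv:2509.09252, 2025.

\bibitem[HPV89]{HPV89} M.~D. Hirsch, C.~H. Papadimitriou, and S.~A. Vavasis. Exponential lower bounds for finding Brouwer fixed points. \emph{J. Complexity}, 5(4), 1989.

\bibitem[LM15]{LM15} S.~Lovett and R.~Meka. Constructive discrepancy minimization by walking on the edges. \emph{SIAM J. Comput.}, 44(5), 2015.

\bibitem[Lov78]{Lov78} L.~Lov\'asz. Kneser's conjecture, chromatic number, and homotopy. \emph{J. Combin. Theory Ser. A}, 25(3), 1978.

\bibitem[Man26]{Man26} P.~Manurangsi. Envy-free allocations for random non-additive valuations. arXiv:2610.34434, 2026.

\bibitem[McD89]{McD89} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}. Cambridge University Press, 1989.

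\bibitem[MS19]{MS19} P.~Manurangsi and W.~Suksompong. Computing a small agreeable set of indivisible items. \emph{Artif. Intell.}, 268, 2019.

\bibitem[MS22]{MS22} P.~Manurangsi and W.~Suksompong. Almost envy-freeness for groups: Improved bounds via discrepancy theory. \emph{Theoret. Comput. Sci.}, 930, 2022.

\bibitem[MU05]{MU05} M.~Mitzenmacher and E.~Upfal. \emph{Probability and Computing}. Cambridge University Press, 2005.

\bibitem[MV08]{MV08} J.~Matou\v{s}ek and J.~Vondr\'ak. \emph{The Probabilistic Method}. Lecture notes, Charles University, 2008.

\bibitem[Nem94]{Nem94} A.~Nemirovski. On parallel complexity of nonsmooth convex optimization. \emph{J. Complexity}, 10(4), 1994.

\bibitem[PV05]{PV05} F.~Parvaresh and A.~Vardy. Correcting errors beyond the Guruswami--Sudan radius in polynomial time. In \emph{FOCS}, 2005.

\bibitem[Sho90]{Sho90} V.~Shoup. New algorithms for finding irreducible polynomials over finite fields. \emph{Math. Comp.}, 54, 1990.

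\bibitem[Spe85]{Spe85} J.~Spencer. Six standard deviations suffice. \emph{Trans. Amer. Math. Soc.}, 289(2), 1985.

\bibitem[SS03]{SS03} F.~W. Simmons and F.~E. Su. Consensus-halving via theorems of Borsuk--Ulam and Tucker. \emph{Math. Social Sci.}, 45(1), 2003.

\end{thebibliography}

\end{document}
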